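\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\slg}{\operatorname{SL}}
\newcommand{\pgl}{\operatorname{PGL}}
\newcommand{\psl}{\operatorname{PSL}}
\newcommand{\gal}{\operatorname{Gal}}

\title{On the Number of Elliptic Curves over a Number Field with a Given Mod $p$ Galois Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two elliptic curves over a number field $K$ are \emph{congruent} modulo a prime $p$ if their $p$-torsion subgroups are isomorphic as Galois modules. The Frey--Mazur conjecture, which is the uniform version of Serre's surjectivity theorem for a product of two curves, predicts that congruent curves are isogenous once $p$ is large.

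We prove this prediction up to a bounded ambiguity for curves with $S$-integral $j$-invariant, where $S$ is a finite set of places containing the infinite ones. If $p\ge5$ and $|S|\le p^{2-\epsilon}$, any collection of such curves that are congruent modulo $p$ lies in at most $C(\epsilon)\cdot|S|$ geometric isogeny classes. The result is unconditional, and the constant is effective and independent of $K$, $S$, $p$ and the representation. It follows from a statement about arbitrary curves: at most $C(\epsilon)$ congruent isogeny classes can have a proportion $p^{-2+\epsilon}$ of their height at one place, for $p\ge C(\epsilon)$. The exponent $2$ in that statement is best possible.
\end{abstract}

\section{Introduction}

Let $K$ be a number field with absolute Galois group $G_K$, and let $p$ be a prime. Each elliptic curve $E$ over $K$ gives a representation
\[\rho_{E,p}\colon G_K\to\gl(E[p])\simeq\gl_2(\ff_p).\]
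We call two curves \emph{congruent modulo $p$} if these representations are isomorphic. Throughout the paper, ``isogenous'' means isogenous over $\bar K$.

Suppose that $E_1,\dots,E_n$ are pairwise non-isogenous and have no complex multiplication. By theorems of Serre \cite{serre} and Faltings \cite{faltings}, the image of $\rho_{E_1,p}\times\dots\times\rho_{E_n,p}$ contains $\slg_2(\ff_p)^n$ for all large $p$. For a given $p\ge5$ this can fail in two ways. Either one factor has small image, or two factors are congruent up to a quadratic twist. Serre asked whether the first kind of failure stops at a bound independent of the curves. The Frey--Mazur conjecture, which goes back to a question in \cite{mazur}, asserts the same for the second kind.

The known general bounds depend on the curves. For a single curve, Larson and Vaintrob \cite{lv} showed under the Generalized Riemann Hypothesis (GRH) that every prime with small image satisfies
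\[p\le C(K)\cdot\log N_E,\]
where $N_E$ is the norm of the conductor. Mayle and Wang \cite{maylewang} give bounds in terms of the conductor for products, also under GRH. Unconditionally, Masser and W\"ustholz \cite{mw} and Lombardo \cite{lombardo} give bounds polynomial in the heights of the curves and the degree of $K$.

The Frey--Mazur conjecture has been proved over complex function fields by Bakker and Tsimerman \cite{bt}, and for semistable curves over function fields, in positive characteristic as well, by Sajadi \cite{sajadi}. Over $\qq$ it has been checked for conductors up to $500\,000$ by Cremona and Freitas \cite{cf}. Recently \c{T}urca\c{s} \cite{turcas} deduced a positive answer to Serre's question from the Bombieri--Lang conjecture. He also reports an announcement by Alp\"oge, with statements but no proofs, of Vojta's conjecture and of a bound $c\cdot[K:\qq]^4$ in Serre's question. We make no use of these statements.

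In this paper we bound the \emph{number} of isogeny classes that can be congruent to one another. Let $S$ be a finite set of places of $K$ containing the infinite ones, and consider curves whose $j$-invariant is $S$-integral. The classical reduction to the unit equation shows that a given representation arises from at most $\exp(c\,p^4|S|)$ such $j$-invariants (see Lemma~\ref{lm:unit}). This bound gets worse as $p$ grows. We obtain a bound that is independent of $p$ and linear in $|S|$. It holds as soon as $p\ge|S|^{1/2+\epsilon}$. For curves of conductor $N$ over $\qq$, that threshold is at most about the square root of $\log N$, and it does not involve the sizes of the bad primes at all.

\medskip

\textit{\textbf{We prove neither of the two conjectures above. We obtain a bounded number of isogeny classes where Frey and Mazur predict one, and we say nothing about the image attached to a single curve. All of our results are unconditional.}}

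\medskip

Here is an outline of the proof. The height of an elliptic curve is a sum of local terms, which measure how far the curve degenerates at each place. We fix a place $v$, and study congruent curves that have a given share of their height at $v$.

First we show that the heights of such curves must spread out. The congruences produce many Galois-stable subgroups of $E_1[p]\times\dots\times E_k[p]$. We choose one that is large, but whose image under the $v$-adic valuation maps of the Tate uniformizations lies in the hyperplane $t_1+\dots+t_k=0$. Such a subgroup exists however the multiplicative subgroups $\mu_p\subset E_i[p]$ are matched by the congruences. Most theta functions are $v$-adically very small on it, and the product formula forces the largest height to exceed the smallest by a power of $p$.

Next we show that the heights cannot spread out too far. For this we apply Roth's method on a power of the modular curve $X(p)$. We use only functions invariant under the diagonal action of $\gl_2(\ff_p)$, so that their values lie in $K$. Both steps are governed by the same quantity $p^{2-4/k}$, and both measure ratios of heights in powers of $p$. The prime $p$ therefore cancels from the final count.

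\medskip

For a place $w$ of a number field $F$, let $|\cdot|_w$ extend the standard absolute value of $\qq$, and put $n_w=[F_w:\qq_w]/[F:\qq]$. We write $h$ for the absolute logarithmic height. The \emph{depth} of an elliptic curve $E/F$ at $w$ is
\[\delta_w(E)=\begin{cases}\log\max(1,|j_E|_w)&\text{if $w$ is finite,}\\ 2\pi\operatorname{Im}\tau_w&\text{if $w$ is infinite,}\end{cases}\]
where $\tau_w$ is the period ratio of $E$ in the standard fundamental domain. We define
\[H(E)=\sum_w n_w\delta_w(E)\qquad\text{and}\qquad\theta_w(E)=\frac{n_w\delta_w(E)}{H(E)}.\]
Then $H(E)=h(j_E)+O(1)$ and $H(E)\ge5$, and the \emph{shares} $\theta_w(E)$ add up to $1$. The constants implied by $\ll$ and $O(\cdot)$ are effective, and are absolute unless a subscript says otherwise. Our results are the following.

\begin{ithm}[Theorem~\ref{thm:local} and Proposition~\ref{prop:sharp}]
For every $\epsilon>0$ there is an effective constant $C(\epsilon)$ with the following property. Let $v$ be a place of a number field $K$, and let $p\ge C(\epsilon)$ be prime. Then any collection of elliptic curves over $K$ which are congruent modulo $p$ and satisfy
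\[\theta_v(E)\ge p^{-2+\epsilon}\]
lies in at most $C(\epsilon)$ isogeny classes. If $p^{-2+\epsilon}$ is replaced by $p^{-2}$, the number of classes is unbounded as $K$ varies, for every $p\ge5$.
\end{ithm}

\begin{ithm}[Theorem~\ref{thm:global}]
Let $S$ be a finite set of places of a number field $K$ containing the infinite places, and let $p\ge5$ be prime. Let $E_1,\dots,E_n$ be pairwise non-isogenous elliptic curves over $K$ with $S$-integral $j$-invariants, all congruent modulo $p$. If $|S|\le p^{2-\epsilon}$, then
\[n\ll_\epsilon|S|.\]
For every $p\ge5$, the number $n$ is bounded in terms of $|S|$ alone.
\end{ithm}

For example, over a field of degree $d$, at most $O_\epsilon(d)$ isogeny classes with integral $j$-invariant are congruent modulo a prime $p\ge\max(5,d^{1/2+\epsilon})$. Neither theorem restricts the additive reduction of the curves, the ramification of $p$ in $K$, or the image of the representation. In Theorem~\ref{thm:product} we deduce a uniform surjectivity statement for products of elliptic curves.

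\subsection*{Acknowledgements}
Counting solutions by combining a gap principle with Roth's lemma goes back to Davenport and Roth \cite{dr}. The use of degenerate places to compensate for the height of an elliptic curve comes from Hindry and Silverman \cite{hs} and David \cite{david}. The closest precedent for Section~\ref{sec:gap} is the work of Sajadi \cite{sajadi} over function fields, which uses divisors containing the graph of a congruence together with places where both curves are multiplicative. Our determinant argument is a form of Bost's slope method \cite{bost}. Lemma~\ref{lm:unit} is the method of Kubert and Lang \cite{kl}.

\section{Theta Functions at a Degenerate Place}

In this section $E$ is an elliptic curve over a number field $F$, which we enlarge whenever convenient. This does not change $H(E)$. We write $\|x\|$ for the distance from $x\in\rr/\zz$ to $0$.

If $\delta_w(E)>0$, there is a uniformization $E(\bar F_w)\simeq\bar F_w^\times/q^\zz$ with $|q|_w=e^{-\delta_w(E)}$. It gives a homomorphism
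\[t\colon E(\bar F_w)\to\rr/\zz,\qquad t(u)=\frac{\log|u|_w}{\log|q|_w}.\]
Let $\lambda_w$ be the N\'eron local height on $E(\bar F_w)\smallsetminus\{O\}$, normalized as in Chapter~VI of \cite{silverman}. Put $c_w=2$ if $w$ is infinite, and $c_w=0$ otherwise.

\begin{lm}\label{lm:neron}
The local heights have the following properties.
\begin{enumerate}
\item If $f$ has divisor $\sum m_R(R)$, then $\log|f(Q)|_w+\sum m_R\lambda_w(Q-R)$ is independent of $Q$.
\item If $\phi\colon E\to E'$ is an isogeny, then $\sum_{T\in\ker\phi}\lambda_w(Q-T)-\lambda'_w(\phi Q)$ is independent of $Q$.
\item If $Q\ne O$ is a torsion point, then $\sum_wn_w\lambda_w(Q)=0$.
\item Let $\delta=\delta_w(E)$. If $\delta=0$, then $\min\lambda_w=0$. If $\delta>0$, then
\[\lambda_w(Q)\ge-\frac{\delta}{24}+\frac{\delta}{2}\Big\|t(Q)-\frac12\Big\|^2-c_w
\qquad\text{and}\qquad
\lambda_w(q^{1/2})\le-\frac\delta{24}+c_w.\]
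\end{enumerate}
\end{lm}
\begin{proof}
The first two parts are the functoriality of N\'eron functions; see Chapter~11, Theorem~1.1 of \cite{lang}. The third is Theorem~VI.2.1 of \cite{silverman}. The fourth follows from the explicit formulas in Sections~VI.3 and~VI.4 of \cite{silverman}. Indeed, for $|q|_w<|u|_w\le1$ and $t=t(u)\in[0,1)$,
\[\lambda_w(u)=\frac\delta2\Big(\big(t-\tfrac12\big)^2-\frac1{12}\Big)-\log\Big|(1-u)\prod_{m\ge1}(1-q^mu)(1-q^m/u)\Big|_w,\]
and $|q|_w<e^{-5}$ if $w$ is infinite.
\end{proof}

Fix an odd integer $L\ge3$, and let $\mathcal L$ be the $L$-dimensional space of functions on $E$ with at most an $L$-fold pole at $O$ and no other poles. For $f\in\mathcal L$, set
\[\|f\|_w(Q)=|f(Q)|_w\,e^{-L\lambda_w(Q)}\qquad\text{and}\qquad\|f\|_w=\sup_Q\|f\|_w(Q).\]

\begin{defi}
Let $C\subset E$ be a cyclic subgroup of order $L$. For each coset $R+C$ in $E[L]$, choose a function $f_R\in\mathcal L$ with divisor $\sum_{T\in C}(R+T)-L(O)$. Such a function exists because $L$ is odd. We call these $L$ functions a \emph{theta basis} attached to $C$.
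\end{defi}

\begin{lm}\label{lm:theta}
A theta basis is a basis of $\mathcal L$, and has the following properties.
\begin{enumerate}
\item For each $R$, we have $\sum_wn_w\log\|f_R\|_w\le O(H(E)+\log L)$.
\item If $f=\sum a_Rf_R$, then $|a_R|_w\|f_R\|_w\le L\|f\|_w$ for all $R$ and $w$.
\item Suppose that $\delta=\delta_w(E)>0$, and that $C=\mu_L$ under the uniformization at $w$. Then for $R=q^{r/L}$,
\[\|f_R\|_w(Q)\le\|f_R\|_w\cdot\exp\Big(4-\frac{L\delta}2\Big\|t(Q)-\frac rL-\frac12\Big\|^2\Big).\]
\end{enumerate}
\end{lm}
\begin{proof}
Let $\phi\colon E\to E'=E/C$. By the first two parts of Lemma~\ref{lm:neron}, there are constants $\gamma_w$ with
\begin{equation}\label{eq:shape}
\|f_R\|_w(Q)=\gamma_w\exp\big(-\lambda'_w(\phi(Q-R))\big).
\end{equation}
Evaluate this at a torsion point outside $E[L]$. The product formula and the third part of Lemma~\ref{lm:neron} give $\sum n_w\log\gamma_w=0$. The fourth part then gives
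\[\sum_wn_w\log\|f_R\|_w\le H(E')/24+2.\]
An isogeny of degree $L$ changes the Faltings height by at most $\frac12\log L$ (see \cite{faltings}), so $H(E')\ll H(E)+\log L$. This proves the first claim.

Let $T$ generate $C$, and let $g$ have divisor $L(-T)-L(O)$. Define an operator on $\mathcal L$ by $(\Theta f)(Q)=g(Q)f(Q+T)$. Its $L$th power is a scalar, and we rescale $g$ so that $\Theta^L=1$. By the first part of Lemma~\ref{lm:neron}, $\Theta$ multiplies $\|\cdot\|_w$ by a constant, so it is an isometry. Comparing divisors shows that each $f_R$ is an eigenvector. If two of them had the same eigenvalue, their quotient would descend to a function on $E'$ with a single simple pole, which is impossible. So the $f_R$ form a basis. The projections onto them have the form $L^{-1}\sum_{m<L}\zeta_L^{-m}\Theta^m$, which proves the second claim.

In the third claim, $E'$ has Tate parameter $q^L$, and $\phi(u)=u^L$. Thus $\delta_w(E')=L\delta$ and $t(\phi(Q-R))=t(Q)-r/L$. Now insert the two inequalities of Lemma~\ref{lm:neron} into \eqref{eq:shape}.
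\end{proof}

\section{Two Nonvanishing Theorems}

We need one nonvanishing theorem for each half of the argument. The first is a special case of Philippon's zero estimate.

\begin{thm}[Philippon]\label{thm:philippon}
Let $A\subset(\mathbb P^2)^k$ be a product of $k$ Weierstrass cubics in characteristic zero, and let $W\subset A$ be a finite subgroup. Suppose that a form of multidegree $(D,\dots,D)$ vanishes on $W$ but not on $A$. Then there is an abelian subvariety $B\ne A$ with
\[\#\big((W+B)/B\big)\le c_k\,D^{\operatorname{codim}B},\]
where $c_k\ge1$ is effective and depends only on $k$.
\end{thm}
\begin{proof}
This is Th\'eor\`eme~2.1 of \cite{philippon}, applied to $\Sigma=W$ without multiplicities.
\end{proof}

For a nonzero power series $\sum a_mx_1^{m_1}\cdots x_k^{m_k}$, the \emph{index} with weights $d_1,\dots,d_k$ is the least value of $\sum m_i/d_i$ for which $a_m\ne0$. It is additive under multiplication. The index of a polynomial at a point is that of its Taylor expansion.

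\begin{thm}[Roth's Lemma]\label{thm:roth}
Let $P\in\bar\qq[X_1,\dots,X_k]$ be nonzero, of degree at most $d_i$ in $X_i$, where $d_i\ge1$. Let $\alpha\in\bar\qq^k$ and $0<\sigma\le1/2$. Suppose that
\[d_{i+1}\le\sigma d_i\quad(1\le i<k)\qquad\text{and}\qquad\min_i d_ih(\alpha_i)\ge\sigma^{-1}\big(h(P)+4kd_1\big).\]
Then the index of $P$ at $\alpha$ with weights $d_1,\dots,d_k$ is at most $2k\,\sigma^{1/2^{k-1}}$.
\end{thm}
\begin{proof}
See Lemma~6.3.7 of \cite{bg}.
\end{proof}

\section{The Heights of Congruent Curves}

Throughout this section we fix a number field $K$, a place $v$, an embedding $\bar K\subset\bar K_v$, a prime $p\ge5$, and an integer $k\ge3$. We put
\[\kappa=p^{2-4/k}.\]
The curves $E_i$ below are defined over $K$ and congruent modulo $p$. We identify all the $E_i[p]$ with a single $G_K$-module $V$. We abbreviate $H_i=H(E_i)$ and $\delta_i=\delta_v(E_i)$, and assume that $\delta_i>0$. We fix uniformizations $E_i(\bar K_v)\simeq\bar K_v^\times/q_i^\zz$, and write $t_i\colon E_i(\bar K_v)\to\rr/\zz$ for the resulting maps.

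\subsection{The Case of Comparable Heights}\label{sec:gap}

We begin by constructing the subgroup described in the introduction.

\begin{lm}\label{lm:subgroup}
Among any $k^2$ curves as above there are $k$, say $E_1,\dots,E_k$, for which there is a $G_K$-stable subgroup $W\subset E_1[p]\times\dots\times E_k[p]$ with the following properties.
\begin{enumerate}
\item Every $(P_1,\dots,P_k)\in W$ satisfies $t_1(P_1)+\dots+t_k(P_k)=0$.
\item For every $I\subset\{1,\dots,k\}$, the projection of $W$ to $\prod_{i\in I}E_i$ has at least $\kappa^{|I|}$ elements.
\end{enumerate}
\end{lm}
\begin{proof}
Each $t_i$ restricts to a nonzero linear form $V\to\frac1p\zz/\zz\simeq\ff_p$. Among $k^2$ such forms, either $k$ are proportional or $k$ are pairwise non-proportional. Choose these $k$. They span a space of dimension $r\in\{1,2\}$, and any $r$ of them form a basis of it. Put
\[U=\Big\{c\in\ff_p^k:\sum c_it_i=0\text{ on }V\Big\}\qquad\text{and}\qquad W=U\otimes V\subset V^k.\]
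Since $G_K$ acts only on the factor $V$, the subgroup $W$ is stable. It is generated by the points $(c_1P,\dots,c_kP)$ with $c\in U$, so the first property holds.

Any $k-r$ coordinates of an element of $U$ can be prescribed freely. Hence the projection of $U$ to $\ff_p^I$ has dimension $\min(|I|,k-r)\ge(1-2/k)|I|$. The projection of $W$ has twice this dimension.
\end{proof}

\begin{prop}\label{prop:gap}
If $E_1,\dots,E_{k^2}$ are pairwise non-isogenous, then
\[\kappa\cdot n_v\min_i\delta_i\ll_k\max_iH_i+\log p.\]
\end{prop}
\begin{proof}
Pass to the $k$ curves and the subgroup $W$ of Lemma~\ref{lm:subgroup}. Write $A=E_1\times\dots\times E_k$ and $\delta=\min\delta_i$. Since $n_v\delta_i\le H_i$, we may assume that $\kappa>c_k$. Let $D$ be the largest odd integer less than $\kappa/c_k$, and put $L=3D$ and $M=L^k$. Then $\kappa\ll_kL\le3p^2$.

Choose a theta basis of the space $\mathcal L_i$ for each $E_i$. The $M$ products $f_{\mathbf r}=f_{1,r_1}\cdots f_{k,r_k}$ form a basis of $\mathcal L_1\otimes\dots\otimes\mathcal L_k$. We define $\|f_{\mathbf r}\|_w$ and $\|f_{\mathbf r}\|_w(Q)$ by multiplying over the factors. Let $T\in A$ be a point all of whose coordinates have order $3$. No point of $W+T$ has a coordinate equal to $O$.

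We claim that no nonzero combination of the $f_{\mathbf r}$ vanishes on $W+T$. Such a combination is a form of multidegree $(D,\dots,D)$. Translation by $T$ acts linearly on each $\mathbb P^2$, so we would obtain a form of the same multidegree vanishing on $W$. Since the $E_i$ are pairwise non-isogenous, the subvariety $B$ of Theorem~\ref{thm:philippon} equals $\prod_{i\notin I}E_i$ for some nonempty $I$. This gives $\kappa^{|I|}\le c_kD^{|I|}$, contrary to the choice of $D$. Hence there are points $Q_1,\dots,Q_M\in W+T$ with
\[\Delta=\det\big(f_{\mathbf r}(Q_\nu)\big)\ne0.\]

Let $F/K$ be a finite Galois extension over which $A[pL]$ and the chosen functions are defined. For a place $w$ of $F$, put
\[\|\Delta\|_w=|\Delta|_w\exp\Big(-L\sum_{\nu,i}\lambda_w(Q_{\nu,i})\Big)\qquad\text{and}\qquad\Pi_w=\prod_{\mathbf r}\|f_{\mathbf r}\|_w.\]
The product formula and Lemmas~\ref{lm:neron} and~\ref{lm:theta} give
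\begin{equation}\label{eq:global}
\sum_wn_w\log\|\Delta\|_w=0\qquad\text{and}\qquad\sum_wn_w\log\Pi_w\le O_k\big(M(\max H_i+\log p)\big).
\end{equation}
Expanding the determinant, we have $\|\Delta\|_w\le\Pi_w$ at finite places, and $\|\Delta\|_w\le M!\,\Pi_w$ at infinite places.

We now improve this for $w\mid v$. There is a $\sigma\in\gal(F/K)$ with $|x|_w=|\sigma x|_v$, and we use the uniformizations at $w$ obtained from those at $v$ through $\sigma$. Since $\sigma W=W$, the sum $\sum_it_i(\sigma Q_{\nu,i})$ has a value $b\in\rr/\zz$ that does not depend on $\nu$.

Let $f'_{\mathbf r}$, for $\mathbf r\in(\zz/L\zz)^k$, be the products of the theta bases attached to the subgroups $\mu_L$ at $w$. Define $\Delta'$ and $\Pi'_w$ using this basis. Write $f_{\mathbf r}=\sum_{\mathbf s}a_{\mathbf{rs}}f'_{\mathbf s}$. The second part of Lemma~\ref{lm:theta}, applied to each factor, gives $|a_{\mathbf{rs}}|_w\|f'_{\mathbf s}\|_w\le M\|f_{\mathbf r}\|_w$. Therefore
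\[\|\Delta\|_w/\Pi_w\le M!\,M^M\cdot\|\Delta'\|_w/\Pi'_w.\]
Put $\beta_{\mathbf r}=b-\sum_i(r_i/L+1/2)$. By Cauchy--Schwarz, every $\nu$ satisfies
\[\sum_i\Big\|t_i(\sigma Q_{\nu,i})-\frac{r_i}L-\frac12\Big\|^2\ge\frac{\|\beta_{\mathbf r}\|^2}k.\]
The third part of Lemma~\ref{lm:theta} thus bounds an entire row of $\Delta'$:
\[\|f'_{\mathbf r}\|_w(Q_\nu)\le\|f'_{\mathbf r}\|_w\exp\Big(4k-\frac{L\delta}{2k}\|\beta_{\mathbf r}\|^2\Big).\]
The $\beta_{\mathbf r}$ are equidistributed on a coset of $\frac1L\zz/\zz$, so at least a third of them have $\|\beta_{\mathbf r}\|\ge1/4$. We conclude that
\[\log\|\Delta\|_w\le\log\Pi_w-\frac{ML\delta}{96k}+O_k(M\log p)\qquad(w\mid v).\]
Finally, sum over all places, using \eqref{eq:global} and $\sum_{w\mid v}n_w=n_v$. This gives $n_vL\delta\ll_k\max H_i+\log p$.
\end{proof}

\subsection{The Case of Separated Heights}

Our goal in this subsection is the following counterpart of Proposition~\ref{prop:gap}.

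\begin{prop}\label{prop:roth}
There is an effective constant $a_k$, depending only on $k$, with the following property. If $H_1\ge p^{a_k}$ and $H_{i+1}\ge p^{a_k}H_i$ for $1\le i<k$, then
\[\kappa\cdot\min_{1\le i\le k}\theta_v(E_i)\ll_k1.\]
\end{prop}

We may assume that every $\theta_v(E_i)$ is at least $1/\kappa$. Then $\delta_i\ge p^{a_k-2}$ is large. In particular, the invariants $j_i=j_{E_i}$ differ from $0$ and $1728$.

We first describe the functions that we will use. Consider the curve
\[\mathcal E_J\colon\quad y^2=x^3-27J(J-1728)x+54J(J-1728)^2,\]
which has $j$-invariant $J$. As $P$ runs over its points of order $p$ up to sign, the elements $p\cdot x(P)$ are the roots of a monic polynomial $\Psi(J,X)\in\zz[J][X]$. By the recursion for division polynomials, the degree and the logarithmic height of $\Psi$ are at most $p^{O(1)}$. Each $\Psi(j_i,X)$ is separable.

Let $\zeta\in\bar K$ be a primitive $p$th root of unity, and fix roots $q_i^{1/p}$. Let $z_1,\dots,z_k$ be variables, and put $J_i=j(z_i^p)=z_i^{-p}+744+\cdots$. A nonzero $P\in V=E_i[p]$ is represented by some $\zeta^aq_i^{b/p}$. We define $\xi_{i,P}$ to be $p$ times the $x$-coordinate on $\mathcal E_{J_i}$ of the point $\zeta^az_i^b$ of the Tate curve with parameter $z_i^p$. By Tate's formulas, $\xi_{i,P}\in\zz[\zeta]((z_i))$, and under every complex embedding this series converges for $0<|z_i|<1$. Let
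\[\mathcal R=\zz\big[J_i,\ \xi_{i,P}:1\le i\le k,\ 0\ne P\in V\big].\]
This is a domain, integral over $\zz[J]=\zz[J_1,\dots,J_k]$.

For fixed $i$, the field generated by $J_i$ and the $\xi_{i,P}$ is the field of modular functions of level $p$. Its Galois group over $\qq(J_i)$ is $G=\gl(V)/\pm1$, acting by $\xi_{i,P}\mapsto\xi_{i,gP}$. Its field of constants is $\qq(\zeta)$, on which $G$ acts through the determinant (Theorem~6.6 of \cite{shimura}). These $k$ fields involve independent variables, so they are linearly disjoint over $\qq(\zeta)$. Hence the fraction field of $\mathcal R$ is Galois over $\qq(J)$, with group the set of $(g_1,\dots,g_k)\in G^k$ having equal determinants. The diagonal copy of $G$ has index
\[n=|\psl_2(\ff_p)|^{k-1}\ge(p^3/3)^{k-1}.\]
Choose $b_1,\dots,b_n\in\mathcal R^G$ which are linearly independent over $\qq(J)$.

Next we expand these functions around our point. Let $z_i(x_i)$ be the solution of $j(z_i^p)=j_i+x_i$ with $z_i(0)=q_i^{1/p}$. Since $\delta_i$ is large, it is analytic on the disc $|x_i|_v\le p^{-2}$, where it satisfies
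\begin{equation}\label{eq:zsize}
\tfrac12e^{-\delta_i}\le|z_i(x_i)|_v^p\le2e^{-\delta_i}.
\end{equation}
(For finite $v$, use that $q$ is a power series in $1/j$ with integer coefficients, and apply the binomial series.) Substituting $z_i(x_i)$ for $z_i$ gives a map $\mathcal R\to\bar K_v[[x_1,\dots,x_k]]$. It is injective on $\zz[J]$, hence on $\mathcal R$. We call the image of an element its \emph{Taylor series}.

\begin{lm}\label{lm:taylor}
Let $F=K(V)$. The Taylor series of an element of $\mathcal R$ has coefficients in $F$, and that of an element of $\mathcal R^G$ has coefficients in $K$. Moreover, there are numbers $A_{i,w}\ge1$, equal to $1$ for almost all places $w$ of $F$, with
\[\sum_wn_w\log A_{i,w}\le p^{O(1)}H_i,\]
such that for all $P$ and all $m\ge1$, the coefficient of $x_i^m$ in $\xi_{i,P}$ has absolute value at most $A_{i,w}^{2m}$ at $w$.
\end{lm}
\begin{proof}
An isomorphism $E_i\simeq\mathcal E_{j_i}$ over $\bar K$ is unique up to sign. So each nonzero $P\in V$ has a well-defined $x$-coordinate on $\mathcal E_{j_i}$, and $\sigma x(P)=x(\sigma P)$ for $\sigma\in G_K$. The Taylor series of $\xi_{i,P}$ is the unique root of $\Psi(j_i+x_i,X)$ with constant term $\alpha=p\cdot x(P)$. It therefore has coefficients in $F$, and $\sigma$ carries it to the Taylor series of $\xi_{i,\sigma P}$. Thus $G_K$ acts through the diagonal copy of $G$, which proves the first sentence.

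Since $\alpha$ is a simple root, the equation $\Psi(j_i+x,\alpha+Y)=0$ can be rewritten as $Y=\Phi(x,Y)$, where every monomial of the polynomial $\Phi$ is divisible by $x$ or $Y^2$. It has $p^{O(1)}$ coefficients, each of height at most $p^{O(1)}H_i$. Let $A_{i,w}$ be the least number $\ge1$ that bounds, for all $P$, the absolute values of these coefficients if $w$ is finite, or the sum of their absolute values if $w$ is infinite.

For $|x|_w\le A_{i,w}^{-2}$, the map $Y\mapsto\Phi(x,Y)$ preserves the disc $|Y|_w\le A_{i,w}^{-1}$. Its iterates starting from $Y=0$ are polynomials in $x$ that converge $x$-adically to the solution. Cauchy's inequality for these polynomials gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:roth}]
Put $\theta=\min\theta_v(E_i)$ and $\eta=\kappa/3$. Let $Z$ be a parameter tending to infinity, and let $D_i=\lfloor Z/H_i\rfloor$. Quantities that do not depend on $Z$, such as the sizes of the $b_\nu$, are absorbed into terms $O_k(D_1)$.

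\smallskip\noindent\emph{Step 1: The auxiliary function.}
We look for a nonzero
\[f=\sum_{\nu=1}^nb_\nu P_\nu(J_1,\dots,J_k)\in\mathcal R^G,\qquad P_\nu\in\zz[J],\quad\deg_{J_i}P_\nu<D_i.\]
For a suitable $e_0$ independent of $Z$, the product $\tilde f=f\prod z_i^{pD_i+e_0}$ lies in $\zz[\zeta][[z_1,\dots,z_k]]$. We require that $\tilde f$ contain no monomial $z^e$ with $\sum e_i/(pD_i)<\eta$.

There are $(1+o(1))(p\eta)^k\prod D_i/k!$ such monomials, and each gives $p-1$ linear equations over $\zz$. There are $n\prod D_i$ unknowns. Since
\[p^{k+1}\eta^k=p^{3k-3}/3^k\le n,\]
the unknowns outnumber the equations by a factor of at least two.

Under every complex embedding, each series $b_\nu J^m\prod z_i^{pD_i+e_0}$ is bounded by $\exp(O_k(D_1))$ on the polydisc $|z_i|\le e^{-1/p}$. The monomials in question have $\sum e_i/p\le\eta D_1$. By Cauchy's inequality, the equations have coefficients of size at most $\exp(O_k(\kappa D_1))$. Siegel's lemma now gives a nonzero $f$ for which the coefficients of the $P_\nu$ are at most $\exp(O_k(\kappa D_1))$.

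\smallskip\noindent\emph{Step 2: A nonzero Taylor coefficient.}
Let $P\in\zz[J]$ be the product of the $n$ conjugates of $f$ over $\qq(J)$. It is nonzero, and divisible by $f$ in $\mathcal R$. It is obtained by substituting the $P_\nu$ into a form of degree $n$ over $\zz[J]$ that does not depend on $Z$. Hence for large $Z$,
\[\deg_{J_i}P\le d_i:=2nD_i\qquad\text{and}\qquad h(P)\ll_kn\kappa D_1\le np^{2-a_k}Z.\]
Also $d_ih(j_i)\ge nZ$. So if $a_k$ is large, Theorem~\ref{thm:roth} applies at $(j_1,\dots,j_k)$ with $\sigma=p^{-a_k/2}$. The index of the Taylor series of $f$ is at most that of $P$. Therefore the Taylor series of $f$ has a nonzero coefficient $\beta$, belonging to a monomial $x^m$ with
\[\sum_i\frac{m_i}{D_i}\le4kn\,p^{-a_k/2^k}.\]
By Lemma~\ref{lm:taylor}, we have $\beta\in K$. Since $n\le p^{3k}$ and $D_iH_i\le Z$, we may choose $a_k$, in terms of $k$ only, so large that
\begin{equation}\label{eq:cost}
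\sum_im_i\Big(2\log p+2\sum_wn_w\log A_{i,w}\Big)\le Z\qquad\text{and}\qquad\kappa D_1\le Z.
\end{equation}

\smallskip\noindent\emph{Step 3: The places not above $v$.}
Let $w$ be a place of $F$. We use the submultiplicative norm on power series given by $\max|g_\mu|_w\prod A_{i,w}^{-2\mu_i}$ if $w$ is finite, and by $\sum|g_\mu|_w\prod(2A_{i,w}^2)^{-\mu_i}$ if $w$ is infinite. By Lemma~\ref{lm:taylor}, each $b_\nu$ has finite norm, which is at most $1$ for almost all $w$. The norm of $J_i=j_i+x_i$ is at most $\max(1,|j_i|_w)$ if $w$ is finite, and at most twice this if $w$ is infinite. Together with \eqref{eq:cost}, this gives
\begin{equation}\label{eq:away}
\sum_{w\nmid v}n_w\log|\beta|_w\le\sum_iD_ih(j_i)+O_k(Z)\le O_k(Z).
\end{equation}

\smallskip\noindent\emph{Step 4: The place $v$.}
Put $u=\frac12\min D_i\delta_i$. On the polydisc $|x_i|_v\le p^{-2}$, inequality \eqref{eq:zsize} gives
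\[|z_i(x_i)|_v\le e^{-2/p}\,e^{-u/(pD_i)}.\]
The coefficient of $z^e$ in $\tilde f$ is at most $\exp(O_k(\kappa D_1)+\sum e_i/p)$ at $v$; for finite $v$ it is at most $1$. It vanishes unless $\sum e_i/(pD_i)\ge\eta$. Summing the series, we find that $\log|\tilde f|_v\le-\eta u+O_k(\kappa D_1)$ on this polydisc. Now divide by $\prod z_i^{pD_i+e_0}$, using the lower bound in \eqref{eq:zsize}, and apply Cauchy's inequality and \eqref{eq:cost}. We obtain
\[\log|\beta|_v\le-\eta u+\sum_iD_i\delta_i+O_k(Z).\]
Since $\theta H_i\le n_v\delta_i\le H_i$, it follows for large $Z$ that
\[n_v\log|\beta|_v\le-\eta\theta Z/4+O_k(Z).\]
Because $\beta\in K$, the left side equals $\sum_{w\mid v}n_w\log|\beta|_w$. Adding \eqref{eq:away} and using the product formula, we get $\eta\theta\ll_k1$, as required.
\end{proof}

\section{The Bound at a Single Place}

\begin{thm}\label{thm:local}
For every $\epsilon>0$ there is an effective constant $C(\epsilon)$ with the following property. Let $v$ be a place of a number field $K$, and let $p\ge C(\epsilon)$ be prime. Let $E_1,\dots,E_n$ be pairwise non-isogenous elliptic curves over $K$, congruent modulo $p$, with $\theta_v(E_i)\ge p^{-2+\epsilon}$ for all $i$. Then $n\le C(\epsilon)$.
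\end{thm}
\begin{proof}
Choose $k\ge3$ with $4/k\le\epsilon/2$, so that $\kappa\,\theta_v(E_i)\ge p^{\epsilon/2}$. Number the curves so that $H_1\le\dots\le H_n$. Applying Proposition~\ref{prop:gap} to $k^2$ consecutive curves gives
\[p^{\epsilon/2}H_i\ll_kH_{i+k^2}+\log p.\]
For $p$ large in terms of $\epsilon$, it follows that $H_{i+k^2}\ge p^{\epsilon/4}H_i$.

Put $B=k^2\lceil4a_k/\epsilon\rceil$. Then $H_{i+B}\ge p^{a_k}H_i$ whenever $i+B\le n$. If $n>kB$, the curves $E_{B+1},E_{2B+1},\dots,E_{kB+1}$ satisfy the hypotheses of Proposition~\ref{prop:roth}. This gives $p^{\epsilon/2}\ll_k1$, which is false for large $p$. Hence $n\le kB$.
\end{proof}

\section{\boldmath The Bound for $S$-Integral $j$-Invariants}

Let $S$ be a finite set of places of $K$ containing the infinite places. In particular, $[K:\qq]\le2|S|$. We deal with small primes by means of the unit equation.

\begin{lm}\label{lm:unit}
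Let $p\ge5$. A collection of elliptic curves over $K$ that are congruent modulo $p$ has at most $\exp(O(p^4|S|))$ distinct $S$-integral $j$-invariants.
\end{lm}
\begin{proof}
The curves have a common $p$-division field $F$, of degree at most $p^4$ over $K$. Let $S'$ be the set of places of $F$ above $S$ or $p$, so that $|S'|\le3p^4|S|$. For a basis $P,Q$ of $E[p]$, put
\[u=\frac{x(P)-x(2P)}{x(P)-x(Q)},\qquad\text{so that}\qquad1-u=\frac{x(2P)-x(Q)}{x(P)-x(Q)}.\]
These elements of $F$ do not depend on the Weierstrass model. At a place outside $S'$, the curve has potentially good reduction and $E[p]$ injects into the reduction. So $u$ and $1-u$ are $S'$-units. Beukers and Schlickewei \cite{bs} show that $X+Y=1$ has at most $2^{8r+8}$ solutions in a subgroup of $(\mathbb C^\times)^2$ of rank $r$. Here $r\le2|S'|$.

On each of the $p-1$ geometric components of the modular curve of full level $p$, the function $u$ has zeros and poles only at the cusps, of order at most $p$. It vanishes at a cusp where $P=q^{1/p}$ and $Q\in\mu_p$. So it is nonconstant of degree at most $p^3$, and each value of $u$ accounts for at most $p^4$ values of $j$.
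\end{proof}

\begin{thm}\label{thm:global}
Let $p\ge5$, and let $E_1,\dots,E_n$ be pairwise non-isogenous elliptic curves over $K$ with $S$-integral $j$-invariants, all congruent modulo $p$. If $|S|\le p^{2-\epsilon}$, then
\[n\ll_\epsilon|S|.\]
For every $p\ge5$, we have $n\le\exp(O(|S|^5))$.
\end{thm}
\begin{proof}
Suppose that $|S|\le p^{2-\epsilon}$. The shares of each $E_i$ vanish outside $S$ and add up to $1$. So each $E_i$ has a place $v\in S$ with $\theta_v(E_i)\ge1/|S|\ge p^{-2+\epsilon}$. If $p\ge C(\epsilon)$, Theorem~\ref{thm:local} gives $n\le C(\epsilon)|S|$. Otherwise $p$ and $|S|$ are bounded in terms of $\epsilon$, and Lemma~\ref{lm:unit} applies.

For the last statement, use the first with $\epsilon=1$ if $p\ge|S|$, and use Lemma~\ref{lm:unit} if $p<|S|$.
\end{proof}

We can now return to the surjectivity question for products.

\begin{thm}\label{thm:product}
Let $p\ge5$ and $|S|\le p^{2-\epsilon}$. Let $E_1,\dots,E_n$ be pairwise non-isogenous elliptic curves over $K$ with $S$-integral $j$-invariants, and suppose that the image of each $\rho_{E_i,p}$ contains $\slg_2(\ff_p)$. Then the curves can be partitioned into blocks of size $O_\epsilon(|S|)$ so that, for any $r$ curves taken from distinct blocks, the image of $G_K$ on the $p$-torsion of their product contains $\slg_2(\ff_p)^r$.
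\end{thm}
\begin{proof}
Put two curves in the same block if their representations differ by a character. Both determinants are cyclotomic, so this character has order at most $2$. Quadratic twisting changes neither the $j$-invariant nor the isogeny class. Hence Theorem~\ref{thm:global} bounds the size of each block.

Let $\Gamma$ be the image of $G_K$ for $r$ curves from distinct blocks. Its commutator subgroup $\Gamma'$ lies in $\slg_2(\ff_p)^r$ and surjects onto each factor. Suppose that it does not surject onto some pair of factors. By Goursat's lemma, its image in the corresponding $\psl_2(\ff_p)^2$ is the graph of an automorphism. Every automorphism of $\psl_2(\ff_p)$ comes from $\pgl_2(\ff_p)$, so after a change of basis this image is the diagonal.

The group $\Gamma$ normalizes this diagonal, and $\psl_2(\ff_p)$ has trivial centralizer in $\pgl_2(\ff_p)$. So the two projective representations agree on all of $G_K$, and the two curves lie in the same block. This is a contradiction. Finally, a subgroup of a product of finite perfect groups that surjects onto every pair of factors is the whole product (Lemma~5.2.2 of \cite{ribet}).
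\end{proof}

\section{Optimality of the Exponent}

We end by showing that the threshold $p^{-2+\epsilon}$ in Theorem~\ref{thm:local} cannot be lowered to $p^{-2}$.

\begin{prop}\label{prop:sharp}
For every prime $p\ge5$ and every $n$, there are a number field $K$, a place $v$, and pairwise non-isogenous elliptic curves $E_1,\dots,E_n$ over $K$, such that each $\rho_{E_i,p}$ is trivial and $\theta_v(E_i)>p^{-2}$.
\end{prop}
\begin{proof}
Let $X$ be a geometric component of the modular curve of full level $p$. It is defined over $F=\qq(\zeta)$, and has a rational cusp with local parameter $z=q^{1/p}$. The function $j$ has degree $N=p(p^2-1)/2$ on $X$.

Let $r>p$ be a large prime. By Riemann--Roch, there is a function $f=z^{-r}+\cdots$ over $F$ with no pole away from this cusp. Let $m$ be large and prime to $r$. The equation $f(x)=p^{-m}$ has a solution $x$ which is $p$-adically close to the cusp, with $|z(x)|_p=p^{-m/r}$. Since $f$ has degree $r$, the extension $F(x)/F$ has degree $r$ and is totally ramified above $p$.

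The point $x$ gives an elliptic curve $E$ over $F(x)$ with trivial $\rho_{E,p}$. At the unique place $v$ above $p$, we have $n_v=1$ and $\delta_v(E)=(pm/r)\log p$. Heights on a curve are asymptotically proportional to the degrees of the defining functions, so $H(E)\sim(Nm/r)\log p$ as $m\to\infty$. Thus
\[\theta_v(E)\to\frac pN=\frac2{p^2-1}.\]

Carry this out for $n$ distinct primes $r$ in turn. The curves have no complex multiplication, since their $j$-invariants are not integral. By Serre's theorem \cite{serre}, the isogeny class of such a curve contains only finitely many $j$-invariants of a given degree. So by taking $m$ large at each stage, we make the curves pairwise non-isogenous. The compositum $K$ of the $n$ fields is still totally ramified above $p$, because their degrees over $F$ are coprime. The shares at $v$ are therefore unchanged over $K$.
\end{proof}

\begin{thebibliography}{99}
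\bibitem{bt} B.~Bakker and J.~Tsimerman. $p$-torsion monodromy representations of elliptic curves over geometric function fields. \emph{Ann. of Math.} 184 (2016).
\bibitem{bs} F.~Beukers and H.~P. Schlickewei. The equation $x+y=1$ in finitely generated groups. \emph{Acta Arith.} 78 (1996).
\bibitem{bg} E.~Bombieri and W.~Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.
\bibitem{bost} J.-B. Bost. P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres. \emph{Ast\'erisque} 237 (1996).
\bibitem{cf} J.~Cremona and N.~Freitas. Global methods for the symplectic type of congruences between elliptic curves. arXiv:1910.12290.
\bibitem{dr} H.~Davenport and K.~F. Roth. Rational approximations to algebraic numbers. \emph{Mathematika} 2 (1955).
\bibitem{david} S.~David. Points de petite hauteur sur les courbes elliptiques. \emph{J. Number Theory} 64 (1997).
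\bibitem{faltings} G.~Faltings. Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. \emph{Invent. Math.} 73 (1983).
\bibitem{hs} M.~Hindry and J.~H. Silverman. The canonical height and integral points on elliptic curves. \emph{Invent. Math.} 93 (1988).
\bibitem{kl} D.~Kubert and S.~Lang. \emph{Modular Units}. Springer, 1981.
\bibitem{lang} S.~Lang. \emph{Fundamentals of Diophantine Geometry}. Springer, 1983.
\bibitem{lv} E.~Larson and D.~Vaintrob. On the surjectivity of Galois representations associated to elliptic curves over number fields. \emph{Bull. Lond. Math. Soc.} 46 (2014).
\bibitem{lombardo} D.~Lombardo. An explicit open image theorem for products of elliptic curves. arXiv:1501.04600.
\bibitem{mw} D.~W. Masser and G.~W\"ustholz. Galois properties of division fields of elliptic curves. \emph{Bull. Lond. Math. Soc.} 25 (1993).
\bibitem{maylewang} J.~Mayle and T.~Wang. An effective open image theorem for products of principally polarized abelian varieties. arXiv:2212.11472.
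\bibitem{mazur} B.~Mazur. Rational isogenies of prime degree. \emph{Invent. Math.} 44 (1978).
\bibitem{philippon} P.~Philippon. Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs. \emph{Bull. Soc. Math. France} 114 (1986); errata and addenda, 115 (1987).
\bibitem{ribet} K.~A. Ribet. Galois action on division points of abelian varieties with real multiplications. \emph{Amer. J. Math.} 98 (1976).
\bibitem{sajadi} F.~Sajadi. Frey--Mazur theorem for semistable elliptic curves over function fields. arXiv:2610.21529.
\bibitem{serre} J.-P. Serre. Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques. \emph{Invent. Math.} 15 (1972).
\bibitem{shimura} G.~Shimura. \emph{Introduction to the Arithmetic Theory of Automorphic Functions}. Princeton University Press, 1971.
\bibitem{silverman} J.~H. Silverman. \emph{Advanced Topics in the Arithmetic of Elliptic Curves}. Springer, 1994.
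\bibitem{turcas} G.~C. \c{T}urca\c{s}. On Serre's uniformity question and the Bombieri--Lang conjecture. arXiv:2612.13015.
\end{thebibliography}

\end{document}
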